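# Three cross-ratios and the Keel–McKernan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keel and McKernan gave three conditions under which an extremal ray of the cone of curves of $\overline M_{0,n}$ is spanned by a vital curve. We give a short proof based on one observation: a surface meeting the interior carries three numerically independent cross-ratio fibrations. Their second and third conditions are proved as stated. The first is proved in a corrected form. The original argument for it omits one case, and we show that this case is as hard as the one their hypothesis was meant to exclude.

## 1. Introduction

We work over $\mathbb C$. Write $\overline M_n=\overline M_{0,n}$, with canonical class $K$ and boundary $D=\sum D_T$. The complement of $D$ is the *interior*. A *vital curve* is a one-dimensional boundary stratum. An extremal ray of the closed cone of curves $\overline{NE}(\overline M_n)$ is *vital* if a vital curve spans it.

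The main theorem of [KM], Theorem 1.2, states that an extremal ray $R$ is vital under any of these conditions:

1. Some morphism $f:\overline M_n\to Y$ with $\rho(Y)=\rho(\overline M_n)-1$ contracts $R$, and its exceptional locus is not a curve.
2. $(K+G)\cdot R<0$ for some real divisor $G$ with $0\le G\le D$.
3. $n\le 7$.

### Results

Call a morphism $f:\overline M_n\to Y$ to a projective variety an *elementary contraction of $R$* if it contracts some curve and
$$\ker\bigl(f_*:N_1(\overline M_n)\to N_1(Y)\bigr)=\mathbb R R .$$
Up to Stein factorization, these are exactly the contractions of $R$ that lower the Picard number by one. The exceptional locus $\operatorname{Exc}(f)$ is the union of the contracted curves.

Let $P=(P_1,\dots,P_m)$ be a partition of $\{1,\dots,n\}$ with $m\ge3$. Gluing a tail marked by $P_i$ to the $i$-th point of an $m$-pointed curve, whenever $|P_i|\geq 2$, gives an identification
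$$\bigcap_{|P_i|\ge2}D_{P_i}=\overline M_m\times Z_P,\qquad Z_P=\prod_{|P_i|\ge2}\overline M_{|P_i|+1}.$$

**Theorem A.** *An extremal ray $R$ of $\overline{NE}(\overline M_n)$ is vital under condition (2), under condition (3), and under the following condition.*

*(1′) $R$ has an elementary contraction whose exceptional locus is not of the form $\Gamma\times Z_P$, where $P$ has $m\ge8$ parts and $\Gamma\subset\overline M_m$ is a curve whose components all meet the interior.*

Thus "a curve" in (1) becomes "a curve, up to the moduli of the tails". Note that $\dim(\Gamma\times Z_P)\le\max(1,n-8)$. So Theorem A gives (1) exactly as printed if $n\le9$, if the exceptional locus has codimension at most four, or if it meets the interior.

**What is not proved.** I do not prove the printed form of (1) in the remaining case, where $\operatorname{Exc}(f)=\Gamma\times Z_P$ and $\dim Z_P>0$. The argument in [KM] does not cover this case either. Section 6 identifies the gap and proves the following.

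**Proposition B.** *If a non-vital extremal ray on $\overline M_n$ has any elementary contraction, then the printed statement (1) fails on $\overline M_{n+2}$.*

Hence the printed statement (1), for all $n$, is equivalent to the same statement with no hypothesis on the exceptional locus. As far as I know, that statement is open.

### Previous proofs

The proof in [KM] rests on its Proposition 2.5, about divisors with ample support whose components have anti-nef normal bundles. It also uses the ampleness of $K+D$, the contraction theorem, and an induction over products of moduli spaces. Castravet and Tevelev [CT, §2] give a concise account of the same argument, for extremal rays at which the cone is not rounded.

Part (3) also has proofs by polyhedral computation: Farkas–Gibney [FG] for $n\le6$, and Larsen [Lar] and Fontanari–Ghiloni–Lella [FGL] for $n=7$. Fedorchuk and Mellit [FM] extend it to $n=8$ by a large computer search. With their result, Theorem A gives the printed statement (1) for $n\le10$.

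### What is new

Lemma 1 below, a $3\times3$ determinant, replaces Proposition 2.5 of [KM] and the ampleness statement that it needs. The lemma applies directly to ruled surfaces, so part (2) needs only Mori's theorem for smooth varieties and no contraction theorem. There is no induction over products. The cone theorem for pairs is used once, for $n=7$. The correction (1′) and Proposition B also appear to be new.

From [KM] I keep the idea of deforming an extremal rational curve, and the bigness argument for $n=7$ (their Proposition 2.4). Passing to the smallest $\overline M_m$ that carries a ray is suggested by [CT, Remark 2.3].

## 2. Standard facts

**(F1)** [Kn, Ke] The variety $\overline M_n$ is smooth, projective and rational, of dimension $n-3$. Forgetting markings defines morphisms. The $D_T$ span $N^1(\overline M_n)$, which has dimension $2^{n-1}-\binom n2-1$. We have $D_T\cong\overline M_{|T|+1}\times\overline M_{n-|T|+1}$, and $N_1(D_T)$ is the direct sum of the spaces $N_1$ of the two factors.

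**(F2)** [Ka] Each cotangent class $\psi_i$ is base point free. The morphism it defines is injective on the interior.

**(F3)** [Kn; AC, §3] Fixing $z\in Z_P$ gives an *attaching map* $\iota:\overline M_m\to\overline M_n$. Its action on numerical classes does not depend on $z$. A composite of attaching maps is an attaching map. Each has a forgetful map as a left inverse, so $\iota_*$ is injective. The attaching maps with $m=4$ give exactly the classes of vital curves. We have $\iota^*(K+D)=K+D$ by adjunction, and
$$\iota^*D_T=\begin{cases}D_I&\text{if }T=\bigcup_{i\in I}P_i\text{ with }2\le|I|\le m-2,\\ -\psi_i&\text{if }T\text{ or }T^c\text{ equals }P_i,\\ 0&\text{otherwise.}\end{cases}$$

**(F4)** [P] Let $B_j$ be the sum of the distinct divisors $D_T$ with $|T|=j$. For $n=5,6,7$ respectively,
$$-K\equiv\tfrac12B_2,\qquad -K\equiv\tfrac25B_2+\tfrac15B_3,\qquad -K\equiv\tfrac13B_2 .$$

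We also use four textbook results about a smooth projective variety $M$ of dimension $d$.

**(G1)** (Kleiman [Laz, §1.4]) A class is ample if and only if it is positive on $\overline{NE}(M)\setminus0$. In particular $\overline{NE}(M)$ has a compact base. So it is spanned by its extremal rays, and a finite sum of closed convex subcones is closed.

**(G2)** [Ko, II.1] If $\nu:\mathbb P^1\to M$ is the normalization of a rational curve $C$, then $\dim_{[\nu]}\operatorname{Hom}(\mathbb P^1,M)\ge d-K\cdot C$.

**(G3)** (Mori [KoM, 1.24]) An extremal ray $R$ with $K\cdot R<0$ is spanned by a rational curve. The same holds if $(K+\Delta)\cdot R<0$ for a klt pair $(M,\Delta)$ with $\Delta$ effective [KoM, 3.7].

**(G4)** [Laz, 2.2.15] If $H$ and $N$ are nef $\mathbb Q$-divisors with $H^d>d\,H^{d-1}\cdot N$, then $H-N$ is big.

## 3. Three cross-ratios

**Lemma 1.** *Let $X$ be a smooth projective surface, and let $g:X\to\overline M_n$ be a morphism whose image is a surface meeting the interior. Then $g_*:N_1(X)\to N_1(\overline M_n)$ has rank at least $3$.*

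*Proof.* Put three of the markings at $0,1,\infty$. The positions of the others embed the interior in $\mathbb A^{n-3}$, so two of them, $x$ and $y$, are algebraically independent on $X$. Then any two of
$$x,\qquad y,\qquad x/y$$
are algebraically independent on $X$. Each of the three is a cross-ratio of four markings, so it extends to a forgetful morphism $\overline M_n\to\overline M_4=\mathbb P^1$.

Let $h_1,h_2,h_3\in g^*N^1(\overline M_n)$ be the three pullbacks of a point. Then $h_i^2=0$. For $i\ne j$, the number $h_i\cdot h_j$ is the degree of a dominant map $X\to\mathbb P^1\times\mathbb P^1$, so it is positive. Therefore
$$\det(h_i\cdot h_j)=2\,(h_1\cdot h_2)(h_1\cdot h_3)(h_2\cdot h_3)\ne0 .$$
So $g^*$ has rank at least $3$, and so does its transpose $g_*$. ∎

**Corollary 2.** *Let $R$ be an extremal ray of $\overline{NE}(\overline M_n)$.*

*(a) If $f$ is an elementary contraction of $R$, then every irreducible component of $\operatorname{Exc}(f)$ that meets the interior is a curve.*

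*(b) If $R$ is spanned by a rational curve $C$ that meets the interior, then $K\cdot C\ge n-6$.*

*Proof.* (a) Suppose such a component $V$ has dimension at least $2$. It is covered by contracted curves, so $\dim f(V)<\dim V$. Hence a general point $v\in V$ lies on an irreducible surface $S\subset V$ with $\dim f(S)\le1$. Indeed, if $f(V)$ is a point, any surface through $v$ will do. Otherwise take $S$ inside the preimage of a curve in $f(V)$ through $f(v)$.

Let $g:X\to S\subset \overline M_n$ be a resolution. Then $f_*g_*$ has rank at most $1$, and $\ker f_*$ has dimension $1$. So $g_*$ has rank at most $2$, contradicting Lemma 1.

(b) Suppose $K\cdot C<n-6$. By (G2), the normalization of $C$ moves in a family of maps of dimension at least $4$. The members with image $C$ are its reparametrizations, which form a family of dimension $3$. So some one-parameter deformation sweeps out a surface containing $C$.

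Compactify the parameter curve to a smooth projective curve $B$, and resolve the evaluation map. This gives $g:X\to\overline M_n$, where $X$ is a blow-up of $\mathbb P^1\times B$. The space $N_1(X)$ is spanned by one section and the components of the fibres of $X\to B$. Each fibre pushes forward to $[C]$. Since $R$ is extremal, each fibre component pushes forward into $R$. So $g_*$ has rank at most $2$, again contradicting Lemma 1. ∎

## 4. The core of a ray

Let $R$ be an extremal ray of $\overline{NE}(\overline M_n)$. Choose an attaching map $\iota:\overline M_m\to\overline M_n$, possibly the identity, such that $R\subset\iota_*\overline{NE}(\overline M_m)$ and $m$ is minimal. Since $\iota_*$ is injective, $R_0=\iota_*^{-1}(R)$ is an extremal ray of $\overline{NE}(\overline M_m)$. We call it the *core* of $R$. If $R$ is not vital, then $R_0$ is not vital and $m\ge5$.

**Lemma 3.** *Suppose $R$ is not vital. Then, on $\overline M_m$:*

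*(a) every irreducible curve with class in $R_0$ meets the interior;*

*(b) $D_T\cdot R_0\ge0$ for all $T$;*

*(c) $K\cdot R_0\ge0$.*

*Proof.* The two factors of $D_T$ give attaching maps $\alpha,\beta$ into $\overline M_m$ from spaces with fewer than $m$ markings. By (F1), the class of every curve in $D_T$ lies in
$$W_T=\alpha_*\overline{NE}+\beta_*\overline{NE}.$$
Since $R_0$ is extremal and $m$ is minimal, $R_0\not\subset W_T$. This proves (a).

An irreducible curve either lies in $D_T$ or meets it non-negatively. Hence
$$\overline{NE}(\overline M_m)=W_T+\overline{NE}(\overline M_m)_{D_T\ge0},$$
because the right side is closed by (G1). By extremality $R_0$ lies in the second summand. This proves (b).

Suppose $K\cdot R_0<0$. By Mori's theorem, $R_0$ is spanned by a rational curve $C$, which meets the interior by (a). Corollary 2(b) gives $m-6\le K\cdot C<0$. So $m=5$ and $K\cdot C=-1$, and then $D\cdot C=2$ by (F4). But some cross-ratio is non-constant on $C$. It takes the values $0,1,\infty$ at three distinct points of $C\cap D$, so $D\cdot C\ge3$. This contradiction proves (c). ∎

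## 5. Proof of Theorem A

Let $R$ be a non-vital extremal ray, with $\iota$, $m$ and $R_0$ as in §4. Let $P$ be the partition defining $\iota$, and let $\gamma$ span $R_0$. We show that none of the three conditions holds.

### Condition (2)

Let $0\le G\le D$. By (F3),
$$\iota^*(D-G)=G'-\sum c_i\psi_i\qquad\text{with }0\le G'\le D\text{ and }c_i\ge0 .$$
Subtracting this from $\iota^*(K+D)=K+D$ gives
$$(K+G)\cdot\iota_*\gamma=K\cdot\gamma+(D-G')\cdot\gamma+\sum c_i\,\psi_i\cdot\gamma .$$
Every term on the right is non-negative, by Lemma 3 and (F2). So (2) fails.

### Condition (3)

The numbers $D_T\cdot\gamma$ are non-negative, and they are not all zero because the $D_T$ span $N^1$. If $m$ were $5$ or $6$, (F4) would give $K\cdot\gamma<0$, contrary to Lemma 3(c). So $m\ge7$, and every extremal ray is vital for $n\le6$.

Now let $n=7$. A non-vital extremal ray is then its own core. Since $B_2\equiv-3K$, Lemma 3(b,c) shows that

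$$B_2\text{ and }K\text{ vanish on every non-vital extremal ray.}\tag{$*$}$$

Suppose such a ray exists. Then the finitely many vital curves span a proper closed subcone of $\overline{NE}(\overline M_7)$. So some class $L_1$ is non-negative on all of them but is not nef. Let $L$ be the last nef class on the segment from an ample class to $L_1$. Then $L$ is positive on all vital curves. It is not ample, so it vanishes on some extremal ray $R'$, necessarily non-vital.

For small $\varepsilon>0$, the class $L-\varepsilon B_2$ is positive on the vital curves. By $(*)$ it is non-negative on all other extremal rays, so it is nef. Each component of $B_2$ is a copy of $\overline M_6$, and $L$ is ample on it by the case $n=6$. Hence
$$L^4=L^3\cdot(L-\varepsilon B_2)+\varepsilon\,L^3\cdot B_2>0 .$$

Choose an ample $\mathbb Q$-divisor $N$ so small that $L^4>4L^3\cdot N$. Any ample $\mathbb Q$-divisor $H$ close enough to $L$ satisfies $H^4>4H^3\cdot N$ and $(H-N)\cdot R'<0$. By (G4) there is an effective divisor $E$ with $E\cdot R'<0$.

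For small rational $\delta>0$, the pair $(\overline M_7,\delta E)$ is klt, and $(K+\delta E)\cdot R'<0$ by $(*)$. By (G3), $R'$ is spanned by a rational curve $C$. This curve meets the interior by Lemma 3(a), so $K\cdot C\ge1$ by Corollary 2(b). This contradicts $(*)$. So (3) fails.

### Condition (1′)

By part (3) applied to $R_0$, we have $m\ge8$. Let $f$ be an elementary contraction of $R$. Some curve has its class in $R$. Pushing it forward by a left inverse of $\iota$ gives a curve with class in $R_0$. Since $\iota_*$ is injective, $f\circ\iota$ is an elementary contraction of $R_0$.

Put $\Gamma=\operatorname{Exc}(f\circ\iota)$. By Lemma 3(a), every component of $\Gamma$ meets the interior. By Corollary 2(a), $\Gamma$ is a curve. It remains to show that $\operatorname{Exc}(f)=\Gamma\times Z_P$.

Since $R_0$ is spanned by a curve meeting the interior, (F2) gives $\psi_i\cdot\gamma>0$ for all $i$. So by (F3), $D_{P_i}\cdot R<0$ whenever $|P_i|\ge2$. Every curve contracted by $f$ therefore lies in $\bigcap D_{P_i}=\overline M_m\times Z_P$.

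The projection of this product to $Z_P$ is the restriction of a product of forgetful maps $\overline M_n\to Z_P$. That morphism is constant on $\iota(\overline M_m)$, so it contracts every curve with class in $R$. Hence the curves contracted by $f$ are exactly the curves $C\times\{z\}$ with $[C]\in R_0$ and $z\in Z_P$. So $\operatorname{Exc}(f)=\Gamma\times Z_P$, and (1′) fails. ∎

## 6. The printed form of condition (1)

This section is not needed for Theorem A.

The induction in [KM] is run on products of spaces $\overline M_i$. It invokes their Remark 3.7(4), that every curve in the boundary is negative on some boundary divisor. This is true on $\overline M_n$ but false on products. Take $C\subset\overline M_m$ meeting the interior, and a boundary point $z\in\overline M_4$. Then $C\times\{z\}$ lies in the boundary of $\overline M_m\times\overline M_4$, yet it meets every boundary divisor non-negatively. The case lost at this step is $\operatorname{Exc}(f)=\Gamma\times Z_P$ with $\dim Z_P>0$.

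*Proof of Proposition B.* Let $f:\overline M_n\to Y$ be an elementary contraction of a non-vital ray $R$. Let $\sigma:\overline M_n\to\overline M_{n+1}$ be the attaching map with image $D_{\{n,n+1\}}$. Let $\pi$ forget the marking $n+1$, so that $\pi\sigma=\mathrm{id}$.

*Step 1: $\ker\sigma^*$ has a basis of base point free classes.* For $S\subset\{1,\dots,n-1\}$ with $|S|\ge2$, let $\ell_S$ be the pullback of $\psi_{n+1}$ under the map that keeps only the markings $S\cup\{n,n+1\}$. It is base point free by (F2). Along $\sigma(\overline M_n)$ the marking $n+1$ stays on a component with three special points, so $\sigma^*\ell_S=0$.

For each such set $T$, write $T=T'\sqcup T''$ with both parts non-empty. Let $F_T$ be a vital curve whose partition consists of $T'$, $T''$, $\{n\}$ and the remaining markings. On a vital curve, $\psi_i$ has degree $1$ if $\{i\}$ is one of the four parts, and degree $0$ otherwise. Hence
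$$\ell_T\cdot F_T=1,\qquad \ell_S\cdot F_T=0\ \text{ if }S\not\subset T .$$
So the $\ell_S$ are linearly independent. By (F1), their number is
$$2^{n-1}-n=\rho(\overline M_{n+1})-\rho(\overline M_n)=\dim\ker\sigma^* .$$

*Step 2: $\sigma_*R$ has an elementary contraction.* Let $\lambda$ be the product of the morphisms defined by the $\ell_S$, and put $f'=(f\circ\pi,\lambda)$. Then $f'\circ\sigma=(f,\text{constant})$, so $f'$ contracts a curve spanning $\sigma_*R$.

Conversely, a class killed by $f'_*$ is orthogonal to $\ker\sigma^*$, so it has the form $\sigma_*\gamma$. It satisfies $f_*\gamma=f_*\pi_*\sigma_*\gamma=0$, so $\gamma\in\mathbb RR$. Thus $\ker f'_*=\mathbb R\,\sigma_*R$.

The ray $\sigma_*R$ is the face of $\overline{NE}(\overline M_{n+1})$ cut out by the pullback under $f'$ of an ample class, so it is extremal. It is not vital, because $\pi$ maps each vital curve to a point or to a vital curve.

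*Step 3.* Apply Step 2 twice. We obtain an elementary contraction of the non-vital extremal ray $\iota_*R$ on $\overline M_{n+2}$. Here $\iota$ is an attaching map for the partition whose only non-singleton part is $\{n,n+1,n+2\}$, so $Z_P=\overline M_4$. If $f$ contracts $C$, then every curve $C\times\{z\}$ has its class in $\iota_*R$. The exceptional locus therefore contains the surface $C\times\overline M_4$, and the printed statement (1) fails. ∎
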